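# Multiple $T$-values of depth $\ge 4$ with all arguments $\ge 3$ are ramified

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaneko and Tsumura conjecture that, up to duality, the multiple $T$-values lying in the span of the multiple zeta values form four families, all of depth at most 3. The motivic version of this conjecture is known in depth at most 3. We prove it in every depth for indices whose arguments are all at least 3, and more generally for indices without a 1 in which 2 and 3 do not both occur. The proof uses combinations of Brown's derivations which act with non-negative coefficients after a change of signs.

## 1. Introduction

In Section 5 of [KT], Kaneko and Tsumura ask which of the *multiple $T$-values*
$$
T(k_1,\dots,k_d)=2^d\sum_{\substack{0<n_1<\dots<n_d\\ n_i\equiv i \bmod 2}}\frac1{n_1^{k_1}\cdots n_d^{k_d}}\qquad (k_d\ge2)
$$
are rational linear combinations of multiple zeta values (MZVs). Each of them is visibly a combination of alternating MZVs, also called Euler sums. We call $d$ the *depth* of the index $\mathbf k=(k_1,\dots,k_d)$, and $k_1+\dots+k_d$ its *weight*.

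Multiple $T$-values satisfy the same duality relation as MZVs. Numerical experiments led to the following proposed answer.

**Conjecture 1.1** (Kaneko–Tsumura, Conjecture 5.2 in [KT]). *The value $T(\mathbf k)$ is a rational combination of MZVs exactly when $\mathbf k$ or its dual is one of:*

1. *$(k)$;*
2. *$(p,q)$, with $p+q$ odd;*
3. *$(p,q,r)$, with $p,r\ge3$ odd and $q$ even;*
4. *$(p,1,r)$, with $p,r$ even.*

For real numbers, showing that the list is complete is a transcendence problem beyond current methods. One therefore studies the motivic lift $T^{\mathfrak m}(\mathbf k)$. It is *unramified* if it is a rational combination of motivic MZVs, and *ramified* otherwise. Grothendieck's period conjecture would make the real and motivic questions equivalent.

Murakami [Mu] established the 'if' direction, using the descent theory of Glanois [Gl]. Xu and Zhao then obtained the converse in low depth.

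**Theorem 1.2** (Murakami [Mu], Xu–Zhao [XZ2]). *If $\mathbf k$ has depth at most 3, then $T^{\mathfrak m}(\mathbf k)$ is unramified exactly when $\mathbf k$ or its dual is listed in Conjecture 1.1.*

In [XZ3], Xu and Zhao extend this classification to all parity patterns of the summation variables, again in depth at most 3. In higher depth they construct some unramified families, but the classification is left as a conjecture. The difficulty is that the coaction produces signed sums of many different values, and these satisfy many linear relations. One has to show that such a sum does not vanish.

We do this in arbitrary depth, under a condition on the small arguments.

**Theorem 1.3** (Ramification). *Suppose that every $k_i\ge2$, and that 2 and 3 do not both occur among the $k_i$. Then $T^{\mathfrak m}(\mathbf k)$ is unramified exactly when $\mathbf k$ is of type (1), (2) or (3). In particular, it is ramified whenever $d\ge4$.*

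The hypothesis holds if every $k_i\ge3$. So in each fixed depth the theorem settles the motivic conjecture for a proportion of the indices which tends to 1 as the weight grows. It does not settle the whole conjecture: general indices containing a 1, or containing both a 2 and a 3, remain open.

Hoffman's multiple $t$-values, in which all the $n_i$ are odd, behave in the opposite way. They are always unramified when every $k_i\ge2$, by Murakami [Mu]. Charlton, Hoffman and Sato [CHS] have made this descent explicit.

The same proof shows that the depth of these $T$-values cannot be lowered. Under the hypothesis of Theorem 1.3, $T^{\mathfrak m}(\mathbf k)$ is not a rational combination of motivic Euler sums of depth less than $d$ (Corollary 3.12).

## 2. Motivic Euler Sums

We use Goncharov's motivic iterated integrals [Go], in the form given by Brown in Section 2 of [Br1] and extended to roots of unity by Glanois in Section 2 of [Gl].

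Let $\mathcal H$ be the weight-graded $\mathbb Q$-algebra spanned by the
$$
I^{\mathfrak m}(0;a_1,\dots,a_N;1),\qquad a_i\in\{0,\pm1\}.
$$
The period map $\operatorname{per}\colon\mathcal H\to\mathbb R$ sends this element to the regularised iterated integral of the forms $dt/(t-a_i)$ from 0 to 1. The motivic MZVs form the subalgebra $\mathcal H^1$ spanned by the integrals with all $a_i\in\{0,1\}$. Writing $0^m$ for a run of $m$ zeros, the motivic multiple $T$-value is
$$
T^{\mathfrak m}(\mathbf k)=(-1)^d\sum_{\eta_i=\pm1}\eta_1\cdots\eta_d\;I^{\mathfrak m}(0;\eta_1 0^{k_1-1}\cdots\eta_d0^{k_d-1};1).
$$

Let $\mathcal L$ be the space of indecomposables of $\mathcal H/\zeta^{\mathfrak m}(2)\mathcal H$. For each odd $r\ge1$ the coaction gives a derivation $D_r\colon\mathcal H\to\mathcal L_r\otimes\mathcal H$ which kills $\zeta^{\mathfrak m}(2)$. It sends $I^{\mathfrak m}(a_0;a_1,\dots,a_N;a_{N+1})$ to
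$$
\sum_{p=0}^{N-r}I^{\mathfrak L}(a_p;a_{p+1},\dots,a_{p+r};a_{p+r+1})\otimes I^{\mathfrak m}(a_0;a_1,\dots,a_p,a_{p+r+1},\dots,a_N;a_{N+1}).
$$
We call each summand a *cut*.

The left hand factors obey the following standard rules, see [Gl]. Here $u$ is a non-empty string of length $r$, its reverse is $\bar u$, and $\eta=\pm1$.

- $I^{\mathfrak L}(a;u;a)=0$ and $I^{\mathfrak L}(a;0^r;b)=0$.
- $I^{\mathfrak L}(a;u;b)=I^{\mathfrak L}(a;u;0)+I^{\mathfrak L}(0;u;b)$.
- $I^{\mathfrak L}(a;u;b)=(-1)^rI^{\mathfrak L}(b;\bar u;a)$.
- $I^{\mathfrak L}(0;u;-1)=I^{\mathfrak L}(0;-u;1)$.
- $I^{\mathfrak L}(0;0^a\eta\,0^b;1)=(-1)^a\binom{a+b}{a}I^{\mathfrak L}(0;\eta\,0^{a+b};1)$.

In weight 1 we have $I^{\mathfrak L}(0;1;1)=0$ and $I^{\mathfrak L}(0;-1;1)=\log^{\mathfrak L}2\ne0$. For even $n\ge2$ we have
$$
I^{\mathfrak L}(0;1,0^n;1)=-\zeta^{\mathfrak L}(n+1)\neq0,\qquad I^{\mathfrak L}(0;-1,0^n;1)=(1-2^{-n})\,\zeta^{\mathfrak L}(n+1).
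$$

Hence for each even $n\ge0$ we can fix a linear form $\pi_n$ on $\mathcal L_{n+1}$ such that the numbers $\lambda_n(\eta)=\pi_n I^{\mathfrak L}(0;\eta\,0^n;1)$ satisfy
$$
\lambda_n(1)+\lambda_n(-1)=1,\qquad \lambda_n(1)-\lambda_n(-1)=\tau_n:=\begin{cases}2^{n+1}-1&n\ge2,\\-1&n=0.\end{cases}\tag{1}
$$
Put
$$
\partial_n=(\pi_n\otimes\mathrm{id})\,D_{n+1}\colon\mathcal H\to\mathcal H .
$$
This is a derivation which lowers the weight by $n+1$.

Let $\mathcal D_d\subset\mathcal H$ be the span of the $I^{\mathfrak m}(0;a_1,\dots,a_N;1)$ in which at most $d$ of the $a_i$ are non-zero. Thus $\mathcal D_0=\mathbb Q$, concentrated in weight 0, and $\mathcal D_{d}=0$ for $d<0$.

**Lemma 2.1.** *We have $\partial_n\mathcal D_d\subset\mathcal D_{d-1}$. Any product of the $\partial_n$ which has $\partial_0$ as a factor vanishes on $\mathcal H^1$.*

**Proof.** A cut which removes only zeros vanishes, and this gives the first claim. The formula for $D_r$ shows that every $\partial_n$ preserves $\mathcal H^1$. The rules above give $I^{\mathfrak L}(a;b;c)=0$ for $a,b,c\in\{0,1\}$, so $\partial_0\mathcal H^1=0$. ∎

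## 3. Ramification

**Theorem 3.1** (Ramification). *Suppose that every $k_i\ge2$, and that 2 and 3 do not both occur among the $k_i$. Then $T^{\mathfrak m}(\mathbf k)$ is unramified exactly when $d=1$, or $d=2$ and the weight is odd, or $d=3$ and $\mathbf k=(\text{odd},\text{even},\text{odd})$.*

**Strategy of Proof.** By Lemma 2.1, it suffices to find a polynomial in the $\partial_n$ which has $\partial_0$ in every monomial and does not kill $T^{\mathfrak m}(\mathbf k)$.

Working modulo lower depth, we construct two kinds of operator involving $\partial_0$. The first deletes two adjacent arguments of equal parity. The second applies when there is no such pair, and deletes four consecutive arguments. Once each $T$-value is multiplied by a suitable sign, both operators have non-negative coefficients. So we can keep shortening the index with no cancellation, and finish by a direct computation in depth at most 3.

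A single $\partial_n$ does not preserve the span of the $T$-values. We therefore work with all parity patterns, that is, with the multiple mixed values of [XZ1], up to sign.

**Definition 3.2.** A *word* $w$ of length $d$ is a sequence of *entries* $m_1,\dots,m_d\ge0$, each carrying a *colour* $\gamma_i\in\{0,1\}$. Its *total* is $\sum m_i$. We add a fixed position 0, the *root*, with $m_0=\gamma_0=0$. Set
$$
M(w)=(-1)^{\sum\gamma_im_i}\sum_{\varepsilon_i=\pm1}\varepsilon_1^{\gamma_1}\cdots\varepsilon_d^{\gamma_d}\;I^{\mathfrak m}(0;\eta_10^{m_1}\cdots\eta_d0^{m_d};1),\qquad \eta_i=\varepsilon_i\cdots\varepsilon_d,
$$
and extend $M$ linearly to formal combinations of words.

A *$T$-word* is a word with $\gamma_i\equiv i \bmod 2$ and $m_i\ge1$ for all $1\le i\le d$. It is *reduced* if $m_i+m_{i+1}$ is odd for all $1\le i<d$.

Since $\prod\eta_i=\prod\varepsilon_i^{\,i}$, a $T$-word satisfies
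$$
M(w)=\pm T^{\mathfrak m}(m_1+1,\dots,m_d+1).
$$

**Notation 3.3.** We define linear operators on formal combinations of words.

- The operator $y_i$ lowers $m_i$ by 1, and gives zero if $m_i=0$. In particular $y_0=0$.
- The operator $\rho_j$ deletes the entry $m_j$ if it is 0, and otherwise gives zero.

When composing these, the surviving entries keep their labels and colours. For even $n\geq0$ put
$$
K_n(i,j)=\begin{cases}\tau_n\,(y_i+y_j)^n&\text{if }\gamma_i\ne\gamma_j,\\ (y_i-y_j)^n&\text{if }\gamma_i=\gamma_j,\end{cases}
$$
and take $K_n(i,j)=0$ if $i$ or $j$ is $d+1$. On words of length $d$, define
$$
A_n=\sum_{j=1}^d\rho_j\big(K_n(j-1,j)-K_n(j,j+1)\big).
$$
The term $\rho_jK_n(i,j)$ deletes $m_j$ and replaces $m_i$ by $m_i+m_j-n$. We say that $i$ *absorbs* $j$.

If $F$ is a polynomial in the $y_i$ belonging to a block of entries, then $[F]$ denotes the coefficient in $F$ of $\prod y_i^{m_i}$, the product being over that block.

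The next lemma is the usual depth-graded coaction formula, compare [De, Br2, Gl], written in this basis.

**Lemma 3.4.** *For a word $w$ of length $d$, we have $\partial_nM(w)\equiv M(A_nw) \pmod{\mathcal D_{d-2}}$.*

**Proof.** Modulo $\mathcal D_{d-2}$, only cuts removing exactly one $\eta_j$ contribute. Their left hand factors are
$$
I^{\mathfrak L}(\alpha;0^a\eta_j0^b;\beta)=I^{\mathfrak L}(0;0^a\eta_j0^b;\beta)+I^{\mathfrak L}(\alpha;0^a\eta_j0^b;0),\qquad a+b=n.
$$
The first term on the right vanishes unless $b=m_j$ and $\beta=\eta_{j+1}$, where $\eta_{d+1}=1$. Its image under $\pi_n$ is then
$$
(-1)^{m_j}\tbinom n{m_j}\lambda_n(\varepsilon_j).
$$
The second vanishes unless $j\ge2$, $a=m_{j-1}$ and $\alpha=\eta_{j-1}$. Its image is then
$$
-(-1)^{m_{j-1}}\tbinom n{m_{j-1}}\lambda_n(\varepsilon_{j-1}).
$$
In the right hand factor, the two runs of zeros next to $\eta_j$ merge into one of length $m_{j-1}+m_j-n$.

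Re-indexing the second kind of term, each $j$ is absorbed by a neighbour $i=j\mp1\le d$ with coefficient $\pm(-1)^{m_j}\binom n{m_j}\lambda_n(\varepsilon_j)$. For $i\ge1$ the sign $\varepsilon_i$ is replaced by $\varepsilon_i\varepsilon_j$.

Sum over $\varepsilon_j$ with the new signs fixed. By (1), this replaces $\lambda_n(\varepsilon_j)$ by $1$ if $\gamma_i=\gamma_j$, and by $\tau_n$ otherwise. Finally, the sign in the definition of $M$ changes by $(-1)^{(\gamma_i+\gamma_j)m_j}$. This cancels the factor $(-1)^{m_j}$ exactly when the colours differ. The result is $\pm$ the coefficient of $y_j^{m_j}y_i^{n-m_j}$ in $K_n(i,j)$, as required. ∎

We now compute commutators. This is a coloured form of the depth 2 linearised Ihara bracket of [Br2]. For even $p,q$ write
$$
\langle ij\,|\,kl\rangle=K_p(i,j)K_q(k,l)-K_q(i,j)K_p(k,l),
$$
and set
$$
E(i,j,k)=\langle ij\,|\,ik\rangle+\langle ik\,|\,jk\rangle+\langle jk\,|\,ij\rangle .
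$$
Since $K_n(i,j)$ is symmetric, $E$ is alternating in $i,j,k$.

**Lemma 3.5.** *The commutator $C_{p,q}=A_qA_p-A_pA_q$ is given by*
$$
C_{p,q}=\sum_{j=1}^{d-1}\rho_j\rho_{j+1}\big(E(j-1,j,j+1)+E(j+2,j+1,j)\big).
$$

**Proof.** Deletions of two non-adjacent entries commute, so these terms cancel. Label two adjacent entries $1,2$, and their outer neighbours $l,r$. In $A_qA_p$ the coefficient of $\rho_1\rho_2$ is
$$
\big(K_p(l,1)-K_p(1,2)\big)\big(K_q(l,2)-K_q(2,r)\big)+\big(K_p(1,2)-K_p(2,r)\big)\big(K_q(l,1)-K_q(1,r)\big).
$$
Now antisymmetrise in $p$ and $q$. The terms involving both $l$ and $r$ cancel. Those involving only $l$ give $E(l,1,2)$, and those involving only $r$ give $E(r,2,1)$. ∎

The operator $A_0$ deletes zero entries, and kills a word which has none. We will use the following case repeatedly. Suppose $u$ is obtained from a $T$-word $w'$ by inserting one zero entry. Since $K_0=1$ for equal colours and $K_0=-1$ for different colours,
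$$
A_0u=\begin{cases}+\kappa\, w'&\text{if the zero has the colour of its left neighbour,}\\-\kappa\, w'&\text{otherwise.}\end{cases}\tag{2}
$$
Here $\kappa=1$ if the zero is the last entry, and $\kappa=2$ otherwise. The left neighbour may be the root.

Likewise, for a block $B$ of consecutive entries of $w$, put $\kappa_B=1$ if $B$ contains the last entry and $\kappa_B=2$ otherwise. Write $w\setminus B$ for $w$ with this block deleted. We label the entries of $B$ by $1,2,\dots$ from left to right.

**Lemma 3.6.** *For a $T$-word $w$ and even $n\ge2$,*
$$
A_0A_nw=-2\sum_{B}\kappa_B\,[K_n(1,2)]\;(w\setminus B),
$$
*where $B$ runs over the blocks of length 2. Here $[K_n(1,2)]=\tau_n\binom n{m_1}>0$ if $m_1+m_2=n$, and it is 0 otherwise.*

**Proof.** The operator $A_n$ creates a zero entry only when one entry of a block with sum $n$ absorbs the other. If entry 1 survives, the coefficient is $[K_n(1,2)]$ and (2) contributes $-\kappa_B$. If entry 2 survives, the coefficient is $-[K_n(1,2)]$ and (2) contributes $+\kappa_B$. ∎

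For $d=2$ this recovers the computation by which Xu and Zhao [XZ2] show that double $T$-values of even weight are ramified. On reduced words Lemma 3.6 gives zero, so we need a second operator.

**Lemma 3.7.** *Let $p,q,f\ge2$ be even, and put $X=A_0(C_{p,q}A_f-A_fC_{p,q})$. For a reduced $T$-word $w$,*
$$
Xw=2\sum_B\kappa_B\Big(\sum_{(i,j,k,l)}\big[K_f(i,l)\,E(i,j,k)\big]\Big)(w\setminus B).
$$
*Here $B$ runs over the blocks of length 4, and $(i,j,k,l)$ runs over the eight cyclic shifts of $(1,2,3,4)$ and $(4,3,2,1)$.*

**Proof.** Write $C=C_{p,q}$. First consider how $C$ can create a zero in a word which has no zero entry. By Lemma 3.5 it must use up three consecutive entries $i,j,k$, leaving either $i$ or $k$ as a zero. Since $E(k,j,i)=-E(i,j,k)$, these two terms add up to
$$
[E(i,j,k)]\,(u_i-u_k),\tag{3}
$$
where $u_h$ is the word in which the triple is replaced by a zero of colour $\gamma_h$. In particular they cancel if $\gamma_i=\gamma_k$.

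*The term $A_0A_fC$.* By (3), $Cw$ is a combination of $T$-words. Each is obtained by deleting two adjacent entries and lowering one of their neighbours. Apply Lemma 3.6 to it. As $w$ is reduced, any adjacent pair with even sum must contain the lowered entry. So altogether a block of four entries of $w$ is deleted. The possibilities are as follows.

| deleted by $C$ | lowered | deleted by $A_0A_f$ | $(i,j,k,l)$ |
|---|---|---|---|
| $2,3$ | $1$ | $1,4$ | $(1,2,3,4)$ |
| $2,3$ | $4$ | $1,4$ | $(4,3,2,1)$ |
| $3,4$ | $2$ | $1,2$ | $(2,3,4,1)$ |
| $1,2$ | $3$ | $3,4$ | $(3,2,1,4)$ |

Each row contributes $-2\kappa_B[K_f(i,l)E(i,j,k)]$ to the coefficient of $w\setminus B$ in $A_0A_fCw$.

*The term $A_0CA_f$.* Adjacent entries of $w$ have odd sum, so $A_f$ creates no zero. Thus $C$ must create one, and (3) requires $\gamma_i\ne\gamma_k$. This happens exactly when the entry deleted by $A_f$ lay between $i$ and $k$. That entry and $i,j,k$ then form a block $B$ of $w$, in which $A_f$ has deleted entry 2 or entry 3.

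By (2) we have $A_0(u_1-u_4)=-2\kappa_B(w\setminus B)$. So this block contributes
$$
-2\kappa_B\Big[\big(K_f(1,2)-K_f(2,3)\big)E(1,3,4)+\big(K_f(2,3)-K_f(3,4)\big)E(1,2,4)\Big].
$$
Since $E$ is alternating, this equals
$$
2\kappa_B\Big[K_f(1,2)E(1,4,3)+K_f(3,2)E(3,4,1)+K_f(2,3)E(2,1,4)+K_f(4,3)E(4,1,2)\Big].
$$
These are the remaining four terms. ∎

The polynomial $E$ has coefficients of both signs. We will choose $p$ so that only the following ones occur.

**Lemma 3.8.** *Let $q=2$, let $p\ge4$ be even, and suppose $\gamma_i=\gamma_k\ne\gamma_j$. For $b,c\ge1$ with $b+c=p+1$, let $g(b,c)$ be the coefficient of $y_i\,y_j^b\,y_k^c$ in $E(i,j,k)$. Then $g(b,c)=0$ if $c=1$, and $g(b,c)>0$ if $c\ge2$.*

**Proof.** Put $x=y_j$, $y=y_k$, $W=y_i+x$, $U=x+y$, $V=y-y_i$ and $\tau=\tau_p$. Since $\tau_2=7$,
$$
E(i,j,k)=\tau(W^p-U^p)V^2-7(W^2-U^2)V^p+7\tau(U^pW^2-U^2W^p).
$$
The coefficient of $y_i^1$ is
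$$
\tau\big(px^{p-1}y^2+2y(U^p-x^p)\big)-7\big(2xy^p+py^{p-1}(2xy+y^2)\big)+7\tau\big(2xU^p-px^{p-1}U^2\big).
$$
Reading off the coefficient of $x^by^c$ gives
$$
g(b,c)=\begin{cases}
0&c=1,\\
\tau\, p\,(7p-11)&c=2,\\
\tau\big(14\binom pc+2\binom p{c-1}\big)&3\le c\le p-1,\\
\tau(2p+14)-14(p+1)&c=p.
\end{cases}
$$
The last three expressions are positive, as $p\ge4$ and $\tau\ge31$. ∎

**Definition 3.9.** A $T$-word is *good* if 1 and 2 do not both occur among its entries. A *positive sum* is a non-empty linear combination, with positive rational coefficients, of good $T$-words which all have the same length and the same total.

The hypothesis of Theorem 3.1 says that $m_i=k_i-1$ defines a good $T$-word. In a good word, an odd entry and an even entry always add up to at least 5. Deleting a block of even length from a good $T$-word leaves a good $T$-word.

**Lemma 3.10.** *Let $v$ be a positive sum of reduced words of length $d\ge4$. Then $p,q,f$ can be chosen so that $Xv$ is a positive sum.*

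**Proof.** Take $q=2$. Let $p+1$ be the least value of $m_j+m_k$, over all words in $v$ and all pairs of entries with $|j-k|\in\{1,3\}$. Such entries have opposite parity, so $p$ is even and $p\ge4$.

Consider a term $[K_f(i,l)E(i,j,k)]$ of Lemma 3.7. The variables $y_j$ and $y_k$ occur only in $E$, which is homogeneous of degree $p+2$. So $E$ must supply $y_i$ to the power $p+2-m_j-m_k$. This number is odd, and it is at most 1 by the choice of $p$. Hence the term equals
$$
\tau_f\binom f{m_l}\,g(m_j,m_k)\qquad\text{if }m_j+m_k=p+1\text{ and }m_i+m_l=f+1,
$$
and it is 0 otherwise. By Lemma 3.8, every term is non-negative.

It remains to make one term positive. Take a pair attaining the minimum, labelled so that $m_k$ is even. As $d\ge4$, it lies in a block of length 4, and it is the middle pair of one of the eight tuples $(i,j,k,l)$. Choose $f=m_i+m_l-1$, which is even and at least 4. Then $m_l\le f$ and $m_k\ge2$, so this term is positive. ∎

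For example, $T^{\mathfrak m}(3,4,3,4)=M(w)$ for $w=(2,3,2,3)$. Here $p=f=4$ and $g(3,2)=g(2,3)=2108$. So $Xw$ is the empty word multiplied by
$$
2\cdot31\cdot\Big(4\tbinom43+4\tbinom42\Big)\cdot2108=5\,227\,840 .
$$

We can now run the induction. Let $v$ be a positive sum of length $d$, and let $P$ be a non-commutative polynomial in the $\partial_n$. We say that $P$ *detects* $v$ if

- $PM(v)\ne0$, and
- $P$ kills every element of $\mathcal D_{d-1}$ which has the same weight as $M(v)$.

**Lemma 3.11.** *Every positive sum $v$, of length $d$, is detected by some $P$ with the following properties.*

1. *If the total of $v$ is even, then every monomial of $P$ has degree $d$.*
2. *Every monomial of $P$ contains $\partial_0$, except possibly in these cases: $d\le1$; or $d=2$ and the total is odd; or $d=3$ and all words of $v$ have entries $(\text{even},\text{odd},\text{even})$.*

**Proof.** We use induction on $d$, taking $P=1$ when $d=0$.

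The inductive step rests on the following observation. Let $R$ be a polynomial in the $A_n$ which is homogeneous in weight, and whose monomials have degree $e\ge1$. Let $R(\partial)$ be the same polynomial in the $\partial_n$. Lemmas 2.1 and 3.4 give
$$
R(\partial)M(v)\equiv M(Rv)\pmod{\mathcal D_{d-e-1}},\qquad R(\partial)\,\mathcal D_{d-1}\subset\mathcal D_{d-e-1}.
$$
So if $Rv$ is a positive sum detected by $P'$, then $P'R(\partial)$ detects $v$. Each $A_n$ preserves the parity of the total, so property (1) passes from $P'$ to $P'R(\partial)$.

If some word of $v$ is not reduced, it has two adjacent entries with even sum $n$. By Lemma 3.6 we may take $R=-A_0A_n$. From now on assume that all words of $v$ are reduced.

*Length $d\ge4$.* Take $R=X$ from Lemma 3.10.

*Length 3, with even total.* All words have entries $(\text{odd},\text{even},\text{odd})$. Let $r,s\ge2$ be even, with $r+s$ equal to the total. The root cannot absorb an odd entry, so
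$$
A_sw=\Big(-\rho_1K_s(1,2)+\rho_2\big(K_s(1,2)-K_s(2,3)\big)+\rho_3K_s(2,3)\Big)w .
$$
These three terms have colours $(0,1)$, $(1,1)$ and $(1,0)$, and have no zero entries. On words of total $r$ with these colours, $A_0A_r$ gives the empty word $\varnothing$ multiplied by $2[K_r]$, $0$ and $-2[K_r]$ respectively. Therefore
$$
-A_0A_rA_sw=2\big[K_s(1,2)K_r(2,3)+K_r(1,2)K_s(2,3)\big]\,\varnothing .
$$
This coefficient is non-negative for every word of $v$. It is positive for a chosen word if we take $s=m_1+1$ and $r=m_2+m_3-1$. So we may take $R=-A_0A_rA_s$.

In all the cases so far, every monomial of $R$ contains $A_0$. The remaining cases are the exceptions in (2).

*Length 3, with odd total.* All words have entries $(\text{even},\text{odd},\text{even})$. Let $p+1\ge5$ be the least sum of two adjacent entries in a word of $v$, and take $R=C_{p,2}$. In Lemma 3.5 the term $E(0,1,2)$ contributes nothing, because $y_0=0$ and $m_1+m_2$ is odd. The other two terms vanish unless the deleted pair has sum $p+1$. In that case they give a $T$-word of length 1, with coefficient $g(m_2,m_3)$ or $g(m_2,m_1)$. These are positive by Lemma 3.8, so $Rv$ is a positive sum.

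*Length 2.* The total is odd, say $n+1$ with $n\ge2$. Let $u_\gamma$ be the word with the single entry 1, of colour $\gamma$. Then
$$
A_nw=\tau_n\tbinom n{m_2}\,u_1-\tau_n\Big(\tbinom n{m_1}-\delta_{m_1,n}\Big)u_0,
$$
where the Kronecker delta comes from absorption by the root. We have
$$
\operatorname{per}M(u_1)=\tfrac32\zeta(2),\qquad \operatorname{per}M(u_0)=-\tfrac12\zeta(2).
$$
So $M(A_nw)$ has positive period for every word $w$ of $v$. Since $\mathcal D_0$ vanishes in weight 2, the operator $P=\partial_n$ detects $v$.

*Length 1.* If $m_1$ is even, then $A_{m_1}w=\tau_{m_1}\varnothing$, and we take $R=A_{m_1}$. If $m_1$ is odd, then $P=1$ detects $v$, because $T(m_1+1)\ne0$. ∎

**Proof of Theorem 3.1.** In the three listed cases $T^{\mathfrak m}(\mathbf k)$ is unramified, by Theorem 1.2.

Otherwise let $w$ be the good $T$-word with $m_i=k_i-1$, so that $M(w)=\pm T^{\mathfrak m}(\mathbf k)$. The exceptions in Lemma 3.11(2) correspond exactly to the three listed cases. So there is a polynomial $P$, with $\partial_0$ in every monomial, such that $P\,T^{\mathfrak m}(\mathbf k)\ne0$. By Lemma 2.1, $P$ vanishes on $\mathcal H^1$. Hence $T^{\mathfrak m}(\mathbf k)\notin\mathcal H^1$. ∎

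Lemma 3.11 also gives the statement about depth.

**Corollary 3.12.** *Let $\mathbf k$ satisfy the hypothesis of Theorem 3.1. Then $T^{\mathfrak m}(\mathbf k)\notin\mathcal D_{d-1}$. In particular, for $d\ge2$ it is not a rational multiple of a single motivic zeta value. If the weight and the depth have the same parity, then moreover*
$$
T^{\mathfrak m}(\mathbf k)\notin\mathbb Q[\zeta^{\mathfrak m}(2)]\cdot\mathcal D_{d-1}.
$$

**Proof.** The first claim holds because some $P$ detects the word of $\mathbf k$. If the weight and the depth have the same parity, the total of this word is even. Then $P$ can be taken of degree $d$, so it kills $\mathcal D_{d-1}$ in every weight. It also commutes with multiplication by $\zeta^{\mathfrak m}(2)$, which gives the last claim. ∎

**Remark 3.13.** The condition on 2 and 3 was used only for reduced words of length at least 3. Repeatedly deleting adjacent arguments of equal parity from $\mathbf k$ leaves a number of arguments which does not depend on the choices made. If this number is at most 2, then Theorem 3.1 and Corollary 3.12 hold assuming only that every $k_i\ge2$.

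In general, the positivity we use fails without the condition. For $p=4$ and $q=f=2$, the inner sum in Lemma 3.7 equals $7\cdot8432$ on the block $(1,2,3,2)$, and $-7\cdot1088$ on the block $(1,2,1,4)$.
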